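\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\bb}{\mathbf b}
\newcommand{\ba}{\mathbf a}
\newcommand{\bj}{\mathbf j}
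\newcommand{\bq}{\mathbf q}
\newcommand{\bff}{\mathbf f}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bla}{\bm\lambda}
\newcommand{\bpsi}{\bm\psi}
\defcitealias{CPS24}{CPS}
\newcommand{\CPS}{\citetalias{CPS24}}

\title{Holomorphic jump-diffusions from one Cauchy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main results of Cuchiero, Primavera and Svaluto-Ferro on holomorphic jump-diffusions. Their two criteria for the generator to act on power series, originally obtained from the theorems of Vitali--Porter, Weierstrass, Hartogs, Morera and Goursat, both follow from one Cauchy estimate, and under weaker assumptions. The holomorphic formula, which expresses expectations through a sequence-valued linear ODE, follows by integrating one pathwise identity. Under its published hypotheses the formula holds at almost every time. We show by an example that it can fail at the terminal time, and we prove it at every time under the continuity that the original argument uses tacitly. The L\'evy and affine-holomorphic cases are treated in the same way.
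\end{abstract}

\tableofcontents

\section{Introduction}

This article aims at an elementary derivation of the theory of \emph{holomorphic jump-diffusions}, due to \citet{CPS24}, henceforth \CPS. For such a process $X$, started at $x_0$, and a power series $h_\bu$ with coefficients $\bu$, the theory provides the \emph{holomorphic formula}
\begin{equation}\label{eq:intro}
\E[h_\bu(X_T)]=h_{\bc(T)}(x_0),\qquad \partial_t\bc(t)=L(\bc(t)),\quad \bc(0)=\bu .
\end{equation}
It extends the moment formula for polynomial processes of \citet{CKT12} and \citet{FL20}.

Formula \eqref{eq:intro} is a duality relation, and it is reached in two steps. One first shows that the generator $\A$ of $X$ acts on coefficients, $\A h_\bu=h_{L(\bu)}$. One then passes from this infinitesimal relation to expectations.

Most of the technical work in \CPS{} goes into the first step. Their Theorem~3.6 covers general jump kernels. It extends the kernel to a complex neighborhood of the state space, applies the Vitali--Porter theorem twice, and identifies the coefficients by Weierstrass' theorem. Their Theorem~3.12 covers holomorphic jump sizes by a separate argument, built on the theorems of Hartogs, Morera and Goursat.

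We replace both arguments by a single one. In either case the jump part of $\A h$ is an integral of holomorphic functions, taken over the multi-indices in the first case and over the marks in the second. Cauchy's estimate and a geometric series show that the resulting expansion converges absolutely (Lemma~\ref{lem:cauchy}). This gives holomorphy and the coefficients at once. As a by-product, the complex extension of the kernel, the exponential moment assumption and the restriction on the polyradius disappear from the first criterion (Theorem~\ref{th:general}). In the second, $L^1$-continuity is relaxed to local $L^1$-boundedness (Theorem~\ref{th:sizes}).

For the second step, Theorem~3.20 in \CPS, we integrate one pathwise identity (Theorem~\ref{th:formula}). Here the statement needs a correction. Its hypotheses give the formula at almost every time, but as printed it is false at the terminal time (Example~\ref{ex:counter}). The formula holds at all times exactly when $t\mapsto\E[h_\bu(X_t)]$ is well defined and continuous, which the original argument takes for granted.

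Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:holo} contains the results just described and an application to L\'evy processes, and Section~\ref{sec:affine} deals with affine-holomorphic processes. The Cauchy estimate and the proofs of the two criteria are in the appendices. No result of \CPS{} is used in the proofs.

\subsection{Relation to the literature}

The definitions and the form of the operators $L$ and $R$ are those of \CPS. The continuous case was studied by \citet{CST23}, and an extension to signatures of jump-diffusions, again based on duality, is given in \citet{CPS26}.

Lemma~\ref{lem:cauchy} is a power series form of a known fact about parameter integrals; see \citet{M01} for one variable and \citet{HH} for related results in several. What we add is that it yields both criteria. A product of hyperbolic cosines, which we use in \eqref{eq:cosh}, also appears in the proof of Theorem~3.6 in \CPS, where it is fed into the second application of the Vitali--Porter theorem.

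The cancellation over a triangle in the proof of Theorem~\ref{th:formula} is the idea behind Lemma~4.4.10 in \citet{EK}, which \CPS{} reach through Lemma~A.1 in \citet{CST23}. We carry it out directly, without the two-parameter expectation $\E[h_{\bc(s)}(X_t)]$ on which those lemmas operate. That this method gives identities only at almost every time was stressed by \citet{AS09}. Their counterexample concerns a duality with an error term and differs from ours.

\subsection{Terminology}

Polydiscs are open and centered at the origin. We write $P_G:=\{z\in\C^d\colon |z_i|<G_i\text{ for all }i\}$ for $G\in(0,\infty]^d$, and $H(P_G)$ for the holomorphic functions on $P_G$. From complex analysis we need only that these are the sums of absolutely convergent power series, with coefficients given by Cauchy's formula.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We use standard multi-index notation, write $\epsilon_1,\dots,\epsilon_d$ for the canonical basis, and set $\|z\|_1:=\sum_i|z_i|$. For a complex sequence $\bu=(\bu_\alpha)_{\alpha\in\N_0^d}$ let
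\[
h_\bu(z):=\sum_\alpha\bu_\alpha\frac{z^\alpha}{\alpha!},\qquad
|\bu|_z:=\sum_\alpha\Big|\bu_\alpha\frac{z^\alpha}{\alpha!}\Big| .
\]
The coefficients of $D^\beta h_\bu$, $h_\bu h_\bv$, $\exp(h_\bu)$ and the constant $1$ are denoted by $\bu^{(\beta)}=(\bu_{\alpha+\beta})_\alpha$, $\bu*\bv$, $\exp^*(\bu)$ and $\mathbf 1$. Sums and integrals of sequences are taken componentwise.

For a vector of sequences $\bv=(\bv^1,\dots,\bv^d)$ put $\bv^{*\beta}:=(\bv^1)^{*\beta_1}*\dots*(\bv^d)^{*\beta_d}$ and
\[
\bu\circ^s\bv:=\sum_\beta\frac1{\beta!}\,\bu^{(\beta)}*\bv^{*\beta}.
\]
Submultiplicativity of $|\cdot|_z$ and the binomial theorem give $\sum_\beta|\bu^{(\beta)}*\bv^{*\beta}|_z/\beta!\le|\bu|_w$, where $w_i:=|z_i|+|\bv^i|_z$. When this is finite, Taylor's series may be rearranged, so that $h_{\bu\circ^s\bv}(z)=h_\bu(z+h_\bv(z))$.

\subsection{Jump-diffusion processes}

Fix $T>0$ and $S\subseteq\R^d$. An \emph{$S$-valued jump-diffusion} is a special c\`adl\`ag semimartingale $X=(X_t)_{t\in[0,T]}$ in $S$ with differential characteristics $b(X_{t-})$, $a(X_{t-})$, $K(X_{t-},d\xi)$ relative to the truncation function $\xi\mapsto\xi$. For $f\in C^2(\R^d;\C)$ write $\Delta f(x,\xi):=f(x+\xi)-f(x)-\nabla f(x)^\top\xi$. If $\Delta f(x,\cdot)$ is $K(x,\cdot)$-integrable for all $x\in S$, we write $f\in\mathcal D(\A)$ and set
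\begin{align*}
\A f(x)&:=\nabla f(x)^\top b(x)+\tfrac12\operatorname{Tr}\big(a(x)\nabla^2f(x)\big)+\int\Delta f(x,\xi)\,K(x,d\xi),\\
N^f_t&:=f(X_t)-f(X_0)-\int_0^t\A f(X_s)\,ds .
\end{align*}
We use the standard fact that $N^f$ is a local martingale whenever
\begin{equation}\label{eq:ito}
x\mapsto\int|\Delta f(x,\xi)|\,K(x,d\xi)\quad\text{is bounded on bounded subsets of }S.
\end{equation}
Indeed, the paths of $X$ are bounded, so $\int_0^T\!\int|\Delta f(X_s,\xi)|K(X_s,d\xi)\,ds<\infty$. The sum of jumps in It\^o's formula can therefore be compensated \citep[II.1.8 and II.1.28]{JS}.

Let $R_i(S):=\sup_{x\in S}|x_i|$. Throughout, $P$ denotes a polydisc with radii $R_i(S)+\varepsilon$ for some $\varepsilon>0$. Bounded subsets of $S$ are relatively compact in $P$. The space $\mathcal O(S)$ consists of the restrictions to $S$ of functions holomorphic on some such $P$.

\section{Holomorphic jump-diffusions}\label{sec:holo}

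\begin{definition}
Let $\V$ be a linear space of functions, each holomorphic on some $P$, and let $\V^*$ be the set of their coefficient sequences. The jump-diffusion $X$ is \emph{$\V$-holomorphic} if every $h\in\V$ lies in $\mathcal D(\A)$, satisfies $\A h\in\mathcal O(S)$, and makes $N^h$ a local martingale. We then denote by $L$ any linear map with $\A h_\bu=h_{L(\bu)}$ on $S$ for $\bu\in\V^*$.
\end{definition}

\subsection{Characteristics of holomorphic jump-diffusions}\label{sec:char}

In this subsection $b_i$ and $a_{ik}$ are restrictions of functions in $H(P)$ with coefficients $\bb^i$ and $\ba^{ik}$. The drift and diffusion part of $\A h_\bu$ then has the coefficients
\[
L_0(\bu):=\sum_i\bu^{(\epsilon_i)}*\bb^i+\frac12\sum_{i,k}\bu^{(\epsilon_i+\epsilon_k)}*\ba^{ik},
\]
and only the jumps require an argument. We begin with general kernels. The proof is in Appendix~\ref{app:general}.

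\begin{theorem}\label{th:general}
Suppose that for each $|\beta|\ge2$ there is $h_{\bmm^\beta}\in H(P)$ with $\int\xi^\beta K(x,d\xi)=h_{\bmm^\beta}(x)$ for $x\in S$, and that
\[
\mu:=\sum_{|\beta|\ge2}\frac1{\beta!}\,|h_{\bmm^\beta}|
\]
is locally bounded on $P$. Then $X$ is $\V$-holomorphic for $\V:=\{h_\bu\colon\sup_\alpha|\bu_\alpha|<\infty\}$, with
\begin{equation}\label{eq:L1}
L(\bu)=L_0(\bu)+\sum_{|\beta|\ge2}\frac1{\beta!}\,\bu^{(\beta)}*\bmm^\beta .
\end{equation}
\end{theorem}

Next we say that $K$ has \emph{holomorphic jump size} if
\[
K(x,A)=\lambda(x)\int_E1_{A\setminus\{0\}}(j(x,y))\,F(dy),\qquad x\in S.
\]
Here $(E,F)$ is a measure space, and $\lambda=h_{\bla}\in H(P)$ is nonnegative on $S$ and not identically zero. The map $j\colon P\times E\to\C^d$ is measurable in $y$, holomorphic in $z$ with coefficients $\bj(y)$, and real for $z\in S$. We fix $G$ with
\begin{equation}\label{eq:G}
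G_i>\sup_{z\in P,\ y\in E}\big(|z_i|+|\bj^i(y)|_z\big),
\end{equation}
taking $G_i=\infty$ if the supremum is infinite. For $h\in H(P_G)$ we set $Jh(z,y):=\lambda(z)\,\Delta h(z,j(z,y))$. Such an $h$ is regarded as a $C^2$ function on $\R^d$ by cutting it off, in the coordinates with $G_i<\infty$, beyond the supremum in \eqref{eq:G}. The next result is proved in Appendix~\ref{app:sizes}.

\begin{theorem}\label{th:sizes}
Let $K$ have holomorphic jump size, and let $\V$ be the space of all $h\in H(P_G)$ for which $z\mapsto\int_E|Jh(z,y)|F(dy)$ is locally bounded on $P$. Then $X$ is $\V$-holomorphic, with
\begin{equation}\label{eq:L2}
L(\bu)=L_0(\bu)+\bla*\int_E\Big(\bu\circ^s\bj(y)-\bu-\sum_i\bu^{(\epsilon_i)}*\bj^i(y)\Big)F(dy).
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{th:general} contains Theorem~3.6 and Corollary~3.8 in \CPS. Its two hypotheses are among theirs. Their test functions have locally uniformly bounded derivatives of order at least two, and evaluation at $0$ shows that they belong to our $\V$.
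\item Theorem~\ref{th:sizes} contains Theorem~3.12 in \CPS. There $z\mapsto Jh(z,\cdot)\in L^1(E,F)$ is assumed continuous, and so its norm is locally bounded.
\end{enumerate}
\end{remark}

\subsection{The holomorphic formula}

Let $X$ be $\V$-holomorphic with $X_0=x_0$. The three conditions below are those of Theorem~3.20 in \CPS, except that the ODE is required only after evaluation at points of $S$.

\begin{theorem}\label{th:formula}
Let $(\bc(t))_{t\in[0,T]}$ be $\V^*$-valued with $\bc(0)=\bu$, and assume that
\begin{enumerate}
\item\label{c1} $h_{\bc(t)}(x)=h_\bu(x)+\int_0^th_{L(\bc(s))}(x)\,ds$ for all $x\in S$ and $t\in[0,T]$;
\item\label{c2} $N^{h_{\bc(s)}}$ is a true martingale for each $s\in[0,T]$;
\item\label{c3} $\int_0^T\int_0^T\E[|\A h_{\bc(s)}(X_t)|]\,ds\,dt<\infty$.
\end{enumerate}
Then, for almost every $t\in[0,T]$, the variable $h_\bu(X_t)$ is integrable and
\begin{equation}\label{eq:formula}
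\E[h_\bu(X_t)]=h_{\bc(t)}(x_0).
\end{equation}
This holds for every $t\in[0,T]$ if and only if the left-hand side is well defined and continuous in $t$. In particular, it does so if
\begin{equation}\label{eq:extra}
\int_0^T\E[|\A h_\bu(X_t)|]\,dt<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Put $v_s:=h_{\bc(s)}$ and $g(s,x):=\A v_s(x)$. The map $g$ is measurable in $s$ and continuous in $x$, hence jointly measurable. By \ref{c3}, $\gamma(s,t):=\E[g(s,X_t)]$ is integrable on $[0,T]^2$. Expressing $v_s(X_t)$ once through $N^{v_s}$ and once through \ref{c1} gives the pathwise identity
\[
v_0(X_t)-v_s(x_0)=N^{v_s}_t+\int_0^tg(s,X_q)\,dq-\int_0^sg(p,X_t)\,dp .
\]
Fix $r\in(0,T]$ and take $t=r-s$. By \ref{c2} and \ref{c3}, for almost every $s\in[0,r]$ all three terms on the right are integrable, and
\[
\E[v_0(X_{r-s})]-v_s(x_0)=\int_0^{r-s}\gamma(s,q)\,dq-\int_0^s\gamma(p,r-s)\,dp .
\]
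Integrate over $s\in[0,r]$. Both terms on the right become the integral of $\gamma$ over the triangle $\{p,q\ge0,\ p+q\le r\}$, and they cancel. Thus $\int_0^r\E[v_0(X_t)]\,dt=\int_0^rv_t(x_0)\,dt$ for all $r$, which is \eqref{eq:formula} for almost every $t$.

The equivalence follows because $v_t(x_0)$ is continuous in $t$ by \ref{c1}. Under \eqref{eq:extra}, condition \ref{c2} at $s=0$ gives $\E[v_0(X_t)]=v_0(x_0)+\int_0^t\gamma(0,q)\,dq$, which is continuous.
\end{proof}

\begin{remark}
Theorem~3.20 in \CPS{} asserts \eqref{eq:formula} at $t=T$ from the three conditions alone. It relies on Lemma~A.1 in \citet{CST23}, whose proof exchanges $\E$ and $\int dt$ for every $s$, including $s=0$. Condition \ref{c3} justifies this only for almost every $s$, and \eqref{eq:extra} is the missing case. Some authors, such as \citet{AS09}, make \eqref{eq:extra} part of the definition of a martingale problem. With that convention Theorem~\ref{th:formula} gives the statement of \CPS{} unchanged. Moreover, \eqref{eq:extra} is assumed in their Lemma~3.22 and is immediate in the settings of their Lemmas~3.24 and~3.28 (weighted spaces and bounded state spaces).
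\end{remark}

Without such a condition the formula can fail, even for polynomial characteristics. The following example is not used in any proof.

\begin{example}\label{ex:counter}
Let $T=1$ and let $\tau$ be uniform on $(0,1)$. In its natural filtration consider
\[
X_t:=\Big(\frac1{1-t\wedge\tau},\ (t-\tau)^+,\ 1_{\{\tau\le t\}}\Big),
\]
with values in $S:=\{(x,0,0)\colon x\ge1\}\cup\{(x,y,1)\colon x\ge1,\ y\ge0\}$. The process $M_t:=1_{\{\tau\le t\}}+\log(1-t\wedge\tau)$ is a martingale of integrable variation. Hence $X$ is a jump-diffusion with $b=((1-z)x^2,\,z,\,(1-z)x)$, $a=0$ and $K=(1-z)x\,\delta_{\epsilon_3}$. On $S$ we have
\begin{equation}\label{eq:exgen}
\A f=(1-z)\Big(x^2\partial_xf(x,0,0)+x\big(f(x,0,1)-f(x,0,0)\big)\Big)+z\,\partial_yf(x,y,1).
\end{equation}
Let $\V$ be the entire functions on $\C^3$. Then $X$ is $\V$-holomorphic, and we define $L$ by the right-hand side of \eqref{eq:exgen}. Set $\varphi(w):=w^2e^{-w}$ and $\kappa(w):=(1-w)\varphi'(w)$, and let $\bc(s)$ be the coefficients of
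\[
v_s(x,y,z):=(1-z)\,x\,\varphi(sx)+z\,x\,\kappa((s+y)x).
\]
We check the three conditions.
\begin{enumerate}
\item Since $w\varphi'(w)+\kappa(w)=\varphi'(w)$, the right-hand side of \eqref{eq:exgen} for $f=v_s$ equals $\partial_sv_s$ on all of $\C^3$. As $v$ is entire in $(s,x,y,z)$, the ODE holds both pointwise and for each coefficient.
\item We have $N^{v_s}_t=\int_0^tx_r\,(\kappa-\varphi)(sx_r)\,dM_r$ with $x_r:=1/(1-r)$. The integrand vanishes for $s=0$ and is bounded for each $s>0$. So $N^{v_s}$ is a true martingale.
\item On $S$ we have $\int_0^1|\partial_sv_s|\,ds\le x\int_0^\infty(|\varphi'|+|\kappa'|)\,dw$. The first coordinate of $X_t$ has mean $1-\log(1-t)$, which is integrable over $[0,1]$.
\end{enumerate}
However, $v_0(X_1)=\kappa(1)/(1-\tau)=0$, whereas $v_1(X_0)=\varphi(1)=e^{-1}$. Thus \eqref{eq:formula} fails at $t=T$.
\end{example}

\subsection{Application to L\'evy processes}

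For L\'evy processes $L$ is a bounded operator on suitable sequence spaces, so the ODE is solved by an exponential series. This gives Theorem~3.29 in \CPS.

\begin{theorem}\label{th:levy}
Let $X$ be a real L\'evy process started at $x_0$, with characteristics $(b,a,F)$ and $\int_{|\xi|>1}e^{\theta|\xi|}F(d\xi)<\infty$ for some $\theta>0$. Let $\V$ consist of the entire $h$ with $|h(z)|\le Ce^{\tau|z|}$ for some $C>0$ and $0<\tau<\theta$. Then $X$ is $\V$-holomorphic, and $N^h$ is a true martingale for all $h\in\V$. For $\bu\in\V^*$, the curve $\bc(t):=e^{tL}\bu$ stays in $\V^*$ and satisfies conditions \ref{c1}--\ref{c3}, and \eqref{eq:formula} holds for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
Let $\ell_\rho$ be the Banach space of sequences with $\|\bu\|:=\sup_n|\bu_n|\rho^{-n}<\infty$. For $\bu\in\ell_\rho$ we have $|h_\bu^{(k)}(z)|\le\|\bu\|\rho^ke^{\rho|z|}$. Conversely, if $|h_\bu(z)|\le Ce^{\tau|z|}$, Cauchy's estimate on $|z|=n/\tau$ gives $|\bu_n|\le Ce\sqrt n\,\tau^n$ for $n\ge1$. Hence $\V^*=\bigcup_{0<\rho<\theta}\ell_\rho$. Fix such a $\rho$. Since $\int(e^{\rho|\xi|}-1-\rho|\xi|)F(d\xi)<\infty$, the operator
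\[
L(\bu)_n:=b\,\bu_{n+1}+\frac a2\,\bu_{n+2}+\sum_{k\ge2}\frac{\bu_{n+k}}{k!}\int\xi^kF(d\xi)
\]
is bounded on $\ell_\rho$. For the same reason, Taylor expansion of $\Delta h_\bu$ yields \eqref{eq:ito} and $\A h_\bu=h_{L(\bu)}$. So $\bc(t)$ is a bounded solution of the ODE in $\ell_\rho$, and \ref{c1} follows because $\bu\mapsto h_\bu(x)$ is a continuous functional.

The assumption on $F$ gives $\E[e^{\theta|X_T|}]<\infty$ \citep[Theorem~25.3]{Sato}. Doob's $L^{\theta/\rho}$-inequality for the martingales $e^{\pm\rho X_t}/\E[e^{\pm\rho X_t}]$ shows that $Y:=\sup_{t\le T}e^{\rho|X_t|}$ is integrable. Both $|h_{\bc(s)}(X_t)|$ and $|\A h_{\bc(s)}(X_t)|$ are bounded by a constant times $Y$, uniformly in $s,t\in[0,T]$. This proves \ref{c2}, \ref{c3} and \eqref{eq:extra}, and Theorem~\ref{th:formula} applies.
\end{proof}

\section{Affine-holomorphic jump-diffusions}\label{sec:affine}

Now $\V$ need not be linear. The process $X$ is \emph{$\V$-affine-holomorphic} if for each $\bu\in\V^*$ we have $e^{h_\bu}\in\mathcal D(\A)$, the process $N^{\exp(h_\bu)}$ is a local martingale, and $\A e^{h_\bu}=e^{h_\bu}h_{R(\bu)}$ on $S$ for some $h_{R(\bu)}\in\mathcal O(S)$. The following contains Theorem~4.3 in \CPS.\footnote{The chain rule gives the weight $1/2$ to each ordered pair $(i,k)$. The weight printed in \CPS{} agrees with this for $d=1$, but counts the mixed terms twice.}

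\begin{theorem}\label{th:riccati}
Let $b$, $a$ and $K$ be as in Theorem~\ref{th:sizes}, and let $\V$ be the set of $h\in H(P_G)$ for which $\int_E|Je^h(\cdot,y)|F(dy)$ is locally bounded on $P$. Then $X$ is $\V$-affine-holomorphic, with
\begin{align*}
R(\bu)=L_0(\bu)&+\frac12\sum_{i,k}\ba^{ik}*\bu^{(\epsilon_i)}*\bu^{(\epsilon_k)}\\
&+\bla*\int_E\Big(\exp^*\big(\bu\circ^s\bj(y)-\bu\big)-\mathbf 1-\sum_i\bu^{(\epsilon_i)}*\bj^i(y)\Big)F(dy).
\end{align*}
\end{theorem}

\begin{proof}
Condition \eqref{eq:ito} holds for $e^h$ by assumption. The chain rule gives the first line of $R(\bu)$. The second line is Lemma~\ref{lem:cauchy}\ref{l2} applied to
\[
e^{-h(z)}Je^h(z,y)=\lambda(z)\big(e^{h(z+j(z,y))-h(z)}-1-\nabla h(z)^\top j(z,y)\big).\qedhere
\]
\end{proof}

\begin{theorem}\label{th:transform}
Let $X$ be $\V$-affine-holomorphic with $X_0=x_0$. Let $\bpsi$ be $\V^*$-valued with $\bpsi(0)=\bu$ and $h_{\bpsi(t)}=h_\bu+\int_0^th_{R(\bpsi(s))}\,ds$ on $S$. Assume that conditions \ref{c2} and \ref{c3} of Theorem~\ref{th:formula} hold with $\exp(h_{\bpsi(s)})$ in place of $h_{\bc(s)}$. Then
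\[
\E[\exp(h_\bu(X_t))]=\exp(h_{\bpsi(t)}(x_0))
\]
for almost every $t\in[0,T]$. This holds for every $t$ if and only if the left-hand side is well defined and continuous, and in particular if $\exp(h_\bu)$ satisfies \eqref{eq:extra}.
\end{theorem}

\begin{proof}
Put $v_s:=\exp(h_{\bpsi(s)})$. The chain rule for absolutely continuous functions gives $v_t=v_0+\int_0^t\A v_s\,ds$ on $S$. The proof of Theorem~\ref{th:formula} now applies word for word.
\end{proof}

\begin{remark}
Theorem~4.10 in \CPS{} states this formula at $t=T$ without a continuity condition, and its proof rests on the same Lemma~A.1 of \citet{CST23}. We have not determined whether the condition can be dropped in this exponential case.
\end{remark}

\appendix

\section{Integrating power series term by term}

\begin{lemma}\label{lem:cauchy}
Let $(E,F)$ be a measure space. Let $\Phi\colon P\times E\to\C$ be measurable in $y$ and holomorphic in $z$, with coefficients $\bff(y)$. Suppose that $z\mapsto\int_E|\Phi(z,y)|F(dy)$ is locally bounded on $P$.
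\begin{enumerate}
\item\label{l1} The function $\int_E\Phi(\cdot,y)F(dy)$ lies in $H(P)$ and has coefficients $\int_E\bff(y)F(dy)$.
\item\label{l2} If $\bff(y)=\bla*\bq(y)$ with $\bla\ne0$, these coefficients equal $\bla*\int_E\bq(y)F(dy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{l1}: Each $\bff(y)_\alpha$ is measurable in $y$, being an iterated limit of difference quotients. Given $z\in P$, choose $\rho\in P$ with $\rho_i>|z_i|$. Let $M$ bound $\int_E|\Phi(w,y)|F(dy)$ on the torus $\{w\colon|w_i|=\rho_i\text{ for all }i\}$. By Cauchy's formula, $|\bff(y)_\alpha|\rho^\alpha/\alpha!$ is at most the mean of $|\Phi(\cdot,y)|$ over this torus. That mean is a limit of Riemann sums, each of which has $F$-integral at most $M$. Fatou's lemma gives $\int_E|\bff(y)_\alpha|F(dy)\le M\alpha!/\rho^\alpha$, and so
\[
\sum_\alpha\int_E\Big|\bff(y)_\alpha\frac{z^\alpha}{\alpha!}\Big|F(dy)\le M\prod_{i=1}^d\Big(1-\frac{|z_i|}{\rho_i}\Big)^{-1}<\infty .
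\]
We may therefore integrate the series of $\Phi(z,y)$ term by term, and the result is an absolutely convergent power series on $P$.

\ref{l2}: Each component of a $*$-product is a finite sum, so it suffices that every $\bq(\cdot)_\alpha$ be integrable. Order the multi-indices by degree and then lexicographically, and let $\gamma$ be the first with $\bla_\gamma\neq0$. The integrable function $\bff(\cdot)_{\gamma+\alpha}$ is a nonzero multiple of $\bq(\cdot)_\alpha$ plus a linear combination of earlier components of $\bq$. The claim follows by induction.
\end{proof}

\section{Proofs of Section~\ref{sec:char}}

\subsection{Proof of Theorem~\ref{th:general}}\label{app:general}

Let $h=h_\bu$ with $|\bu_\alpha|\le C$ for all $\alpha$. Then $h$ is entire and $|D^\beta h(z)|\le Ce^{\|z\|_1}$ for all $\beta$ and $z$.

We first bound the absolute moments of $K$ by its even moments. Since $e^t-1-t\ge0$ on $\R$, every $\xi\in\R^d$ satisfies
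\begin{equation}\label{eq:cosh}
\begin{aligned}
\sum_{|\beta|\ge2}\frac{|\xi^\beta|}{\beta!}=e^{\|\xi\|_1}-1-\|\xi\|_1
&\le\sum_{\sigma\in\{\pm1\}^d}\big(e^{\sigma^\top\xi}-1-\sigma^\top\xi\big)\\
&=2^d\Big(\prod_i\cosh\xi_i-1\Big)=2^d\sum_{\beta\ne0}\frac{\xi^{2\beta}}{(2\beta)!}.
\end{aligned}
\end{equation}
The last series has nonnegative terms, so it can be integrated term by term. For $x\in S$ we obtain
\[
\int\sum_{|\beta|\ge2}\Big|D^\beta h(x)\frac{\xi^\beta}{\beta!}\Big|\,K(x,d\xi)\le2^dCe^{\|x\|_1}\mu(x).
\]
As $\Delta h(x,\xi)=\sum_{|\beta|\ge2}D^\beta h(x)\,\xi^\beta/\beta!$, this proves \eqref{eq:ito} and shows that
\[
\int\Delta h(x,\xi)\,K(x,d\xi)=\sum_{|\beta|\ge2}\Phi(x,\beta),\qquad
\Phi(z,\beta):=\frac1{\beta!}\,D^\beta h(z)\,h_{\bmm^\beta}(z).
\]
Finally, $\sum_{|\beta|\ge2}|\Phi(z,\beta)|\le Ce^{\|z\|_1}\mu(z)$ is locally bounded on $P$. Lemma~\ref{lem:cauchy}\ref{l1} for the counting measure gives $\A h\in\mathcal O(S)$ and \eqref{eq:L1}.\qed

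\subsection{Proof of Theorem~\ref{th:sizes}}\label{app:sizes}

Let $h=h_\bu\in\V$. For $x\in S$ we have $\int|\Delta h(x,\xi)|K(x,d\xi)=\int_E|Jh(x,y)|F(dy)$, which gives \eqref{eq:ito}. The jump part of $\A h(x)$ is $\int_EJh(x,y)F(dy)$. By \eqref{eq:G}, the function $Jh(\cdot,y)$ is holomorphic on $P$ with coefficients $\bla*\bq(y)$, where $\bq(y)$ is the integrand in \eqref{eq:L2}. Lemma~\ref{lem:cauchy} with $\Phi=Jh$ gives $\A h\in\mathcal O(S)$ and \eqref{eq:L2}.\qed

\end{document}
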